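# Revival of oscillation from mean-field–induced death in networks of any size: Exact threshold and global revival

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method for reviving oscillations in a network is reliable only if it destabilizes every death state, including those that have no counterpart in a pair of oscillators. For van der Pol oscillators with mean-field diffusive coupling, it was concluded in [Ghosh et al., Phys. Rev. E 92, 052908 (2015)] that death disappears at every coupling strength $\epsilon$ when the feedback factor $\alpha$ equals the mean-field density $Q$. Here we determine the stability of all fixed points for any number $N$ of oscillators. We find that this conclusion holds for $N=2$ and fails for every $N\ge3$, because clusters of unequal size remain stable. For a nonlinearity parameter $a\le1$, the sharp condition that replaces it is $\epsilon(Q-\alpha)\ge2a(1-2/N)^2$. For arbitrary $a$, the sharp size-independent condition is $\epsilon(Q-\alpha)\ge2a$. Finally, we prove that an amplitude-dependent feedback factor keeps all trajectories bounded and almost all of them in perpetual motion, for every network size and coupling strength. No constant feedback factor achieves this when $N\ge3$.

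## I. INTRODUCTION

Coupling can bring self-sustained oscillators to rest, either at a common steady state (amplitude death, AD) or at different steady states (oscillation death, OD) [1,2]. Pacemaker cells, neural circuits and power generators depend on a sustained rhythm. Much effort has therefore gone into undoing death by modifying the coupling alone; see Ref. [3] for a review.

Zou et al. [4] did so by inserting a feedback factor $\alpha$ into diffusive coupling. Ghosh, Banerjee and Kurths [5] applied this idea to mean-field coupling of density $Q$. For two van der Pol (VdP) oscillators they showed that the death region recedes as $\alpha$ decreases to $Q$, and they concluded that $\alpha=Q$ excludes death at any coupling strength. They supported the extension to larger networks by simulating 100 oscillators.

Related schemes use an added mean-field feedback [6], a feedback factor in the presence of an environment [7], or a filter in the local feedback path [8]. Reference [6] proves under general conditions that feedback destabilizes the trivial AD state. For OD, these studies analyze the symmetric state of a pair or rely on numerical computation. Death in large mean-field coupled VdP networks has been explored in Refs. [9,10]. For Stuart-Landau oscillators, the stability of a cluster state is known to depend on the cluster sizes [11,12].

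Two questions remain. A network has exponentially many fixed points, and we know of no revival condition for this model that covers all of them. Also, the instability of the fixed points does not imply that bounded oscillation follows.

In this paper we answer both questions for the VdP network of Ref. [5]. We reduce the stability problem for any $N$ to one explicit quartic and extract the exact revival threshold from it. We then modify the feedback factor at large amplitudes and prove revival from almost every initial condition. All results are analytical.

## II. REVIVAL OF OSCILLATION IN A NETWORK OF ARBITRARY SIZE: THEORY

### A. van der Pol network and its fixed points

We consider $N\ge2$ identical oscillators,

$$\dot x_i=y_i+\epsilon(Q\overline X-\alpha x_i),\qquad \dot y_i=a(1-x_i^2)y_i-x_i,\tag{1}$$

where $\overline X=N^{-1}\sum_ix_i$ and $a,\epsilon,\alpha,Q>0$. We write

$$k=\epsilon\alpha,\quad q=\epsilon Q,\quad \mu=q-k,\quad \rho=q/k,\quad K=ak.$$

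A fixed point is called *stable* if all its eigenvalues have negative real part, and *unstable* if some eigenvalue has positive real part.

At a fixed point put $h=q\overline X$ and $\eta=h/k$. Then $y_i=kx_i-h$, and each $x_i\ne\pm1$ is a root of

$$\Pi(x)=(x^2-1)(x-\eta)+x/K.\tag{2}$$

There are thus at most three clusters. We denote their sizes by $n_j$ and put $f_j=n_j/N$. To each root we attach

$$b=a(1-x^2),\qquad c=\frac{1+x^2}{1-x^2},\qquad D(\lambda)=(\lambda+k)(\lambda-b)+c,$$

and $d=D(0)=K\Pi'(x)$. The linearized equations are

$$\dot\xi_i=-k\xi_i+\zeta_i+q\bar\xi,\qquad \dot\zeta_i=-c_i\xi_i+b_i\zeta_i.$$

Perturbations that sum to zero inside cluster $j$ give the zeros of $D_j$ as eigenvalues, $n_j-1$ times each. The remaining eigenvalues are the zeros of the monic polynomial

$$\Delta(\lambda)=\prod_jD_j(\lambda)\Big[1-q\sum_jf_j\frac{\lambda-b_j}{D_j(\lambda)}\Big],\tag{3}$$

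where $j$ runs over the occupied roots. In particular, $\Delta(0)<0$ implies instability.

At the origin, $D=\lambda^2+(k-a)\lambda+1-K$ and $\Delta=\lambda^2-(a+\mu)\lambda+1+a\mu$. As in Ref. [5], the origin is stable exactly when $\mu<-a$ and $K<1$. It is unstable for $\mu>-a$.

For the other fixed points we may take $h\ge0$, by the symmetry $(x,y)\to(-x,-y)$. If $h>0$, some root is positive, and every positive root lies strictly between $\eta$ and $1$. Since $\Pi(-1)<0<\Pi(0)$, the roots are

$$-1<-v<0<w\le u.$$

If $h=0$, then $K>1$, $w=0$ and $u=v=\sqrt{1-1/K}$. We label the roots $u,w,-v$ by the subscripts $u,w,v$. If $w<u$, then $d_w<0<d_u$. Also $d_v>0$ always.

Suppose that $h>0$ and the roots are simple, and let $\phi=x^3/[(1-x^2)d]$. The fixed-point equation gives $x/h+b/d=2\phi/h$. Using $1=q\sum_jf_jx_j/h$ in Eq. (3), we obtain

$$\Delta(0)=\frac{2q}{h}\Big(\prod_jd_j\Big)\sum_jf_j\phi_j.\tag{4}$$

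Summed over all three roots, $\sum x/h=1/k$. Lagrange interpolation gives $\sum b/d=k^{-1}\sum(1-x^2)/\Pi'(x)=-1/k$. Hence

$$\phi_u+\phi_w+\phi_v=0.\tag{5}$$

We now eliminate two classes of fixed points.

*States with $\eta>1$.* Here $u,w>1$ and $b_u,b_w<0$. If $w$ is unoccupied, all occupied roots have $d_j>0$ and $\phi_j<0$, so $\Delta(0)<0$.

If $w$ is occupied, let $\lambda_0\ge0$ be the larger zero of $D_w$. Then $D_w\le0$ on $[0,\lambda_0]$, while $D_u>0$ there if $u\ne w$. If $-v$ is unoccupied, or if $D_v>0$ on this interval, Eq. (3) gives $\Delta(\lambda_0)<0$. Otherwise $D_v$ has a zero $\lambda_1\in(0,\lambda_0]$. Since $c_v>0$, we have $\lambda_1<b_v$, and Eq. (3) gives $\Delta(\lambda_1)\le0$. In every case $\Delta$ has a positive zero.

*States with $\eta<1$ that occupy a middle root $w<u$.* Now all roots lie in $(-1,1)$ and all $b_j>0$. If $n_w\ge2$, the positive zero of $D_w$ is an eigenvalue. If $q\ge3k$, the sum of the zeros of $\Delta$, namely $q+\sum_j(b_j-k)$, is positive. It remains to treat $n_w=1$ and $q<3k$, for which $\prod_jd_j<0$.

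For $h>0$, Vieta's formulas give $u+w-v=\eta=uvw$, so $v>u$. Then $\overline X>0$ forces $n_u\ge n_v$, and hence $n_u\ge1$. By Eq. (5),

$$N\sum_jf_j\phi_j=(n_u-1)|\phi_w|+(n_u-n_v)|\phi_v|.$$

This is positive unless $n_u=n_v=1$. That case would give $\overline X=\eta/3$, i.e., $q=3k$. Thus $\Delta(0)<0$.

For $h=0$ we have $n_u=n_v\ge1$ and $N\ge3$. At $\lambda=0$ the bracket in Eq. (3) equals $1-\rho(K-n_u)/[N(K-1)]>0$, and again $\Delta(0)<0$.

We have obtained the following classification.

**Result 1.** *For all parameters, a fixed point other than the origin is unstable unless it occupies only the outer roots $u$ and $-v$, and these lie in $(-1,1)$. In particular, every three-cluster state is unstable.*

### B. Eigenvalues of the two-cluster states

For the remaining states we introduce

$$P=uv,\quad T=1-P,\quad W=w^2,\quad V=1-W,\quad L=4P+WT^2.$$

Vieta's formulas give $v-u=wT$, $\eta=Pw$ and $(u+v)^2=L$. They also give

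$$K=\frac1{TV},\qquad W(1+T)\le P,\tag{6}$$

where the inequality expresses $(u-w)(v+w)\ge0$. Equivalently, $V(1+T)\ge2T$. The condition $\rho\overline X=\eta$ fixes the imbalance of the clusters:

$$M\equiv\frac{n_u-n_v}{N}=\frac{w\,(T+2P/\rho)}{\sqrt L}.\tag{7}$$

Conversely, any $0<T<1$ and $w\ge0$ that satisfy Eqs. (6) and (7) define a fixed point.

For $\mu\ge0$, the inequalities $W(1+P)^2<L\le(1+P)^2$ imply $w/\rho\le M<1$. Both clusters are then occupied, and

$$w/\rho\le M\le1-2/N.\tag{8}$$

The value $M=1$ is the nontrivial homogeneous state of Ref. [5], whose polynomials $D$ and $\Delta$ do not depend on $N$. From here on we take $M<1$.

To compute $\Delta$, put $B=aT$ and $z=wx$. On the two clusters, $b=B(1+z)$ and $D=F-Gz$, where

$$F=\lambda^2+(k-B)\lambda+K(2P-WT),\qquad G=B\lambda+K(2+T).$$

The two values of $z$ have sum $-WT$ and product $-PW$, and $q\sum_jf_jz_j=kPW$. Equation (3) therefore becomes

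$$\begin{aligned}\Delta={}&F^2+WTFG-PWG^2-q\big[(\lambda-B)F+W(T\lambda-B)G\big]\\&-kPW\big[(\lambda-B)G-BF\big].\end{aligned}$$

We define

$$\nu=\frac\mu a,\qquad \beta=\frac Bk=a^2T^2V,\qquad r=\rho-1=\frac{\nu\beta}{T},\qquad g=1-\beta(2-WT).$$

Expanding, and using $kB=KT=1/V$, we find

$$\Delta=\lambda^4+kA_3\lambda^3+KA_2\lambda^2+kKA_1\lambda+K^2A_0,$$

with

$$\begin{aligned}
A_3&=g-r,\\
A_2&=L+\beta TV-\nu g,\\
A_1&=V(1+P)-\beta\,[TV+L(1+W)]-r\,[2P-TV+WT^2+\beta TV],\\
A_0&=2V[P(1+P)+WT^2]+2\nu\beta(P+W).
\end{aligned}\tag{9}$$

With $\omega_0=V(1+P)$, the third line can be rearranged as

$$\begin{gathered}A_1-\omega_0A_3=\beta S_0+rS_1,\\ S_0=T-W(3+5P)+2W^2PT,\qquad S_1=2(T-W)-WT^2-\beta TV.\end{gathered}\tag{10}$$

Let $E(\omega)=\omega^2-A_2\omega+A_0$. By the Routh-Hurwitz criterion, all zeros of $\Delta$ have negative real part if and only if

$$A_3,A_1,A_0>0\qquad\text{and}\qquad E(A_1/A_3)<0.\tag{11}$$

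For $N\ge3$ we have $n_u\ge2$, and $b_v\le b_u$. The state is then stable exactly when Eq. (11) holds together with $b_u<k$ and $W(1+T)<P$. This completes the description of the death region for every $N$.

### C. Loss of stability

We next show that $\Delta$ has a zero with positive real part under either of the hypotheses

$$\text{(A)}\ \ a\le1\ \text{ and }\ \nu\ge2PW,\qquad\qquad\text{(B)}\ \ \nu\ge2.$$

Suppose that it has none. Then $\Delta=(\lambda^2+\gamma_1\lambda+s_1)(\lambda^2+\gamma_2\lambda+s_2)$ with $\gamma_j\ge0$, and $s_j>0$ because $A_0>0$. Define

$$K\omega_*=\frac{\gamma_1s_2+\gamma_2s_1}{\gamma_1+\gamma_2},$$

or $K\omega_*=s_1$ if $\gamma_1=\gamma_2=0$. This number lies between $s_1$ and $s_2$. Comparing coefficients gives

$$\omega_*>0,\qquad A_3\ge0,\qquad A_1=\omega_*A_3,\qquad E(\omega_*)\le0.\tag{12}$$

In particular, $0\le r\le g\le1$ and $\beta\le1$.

Put $\omega_1=2P+WT^2$. From Eq. (9), $A_0\ge\omega_0\omega_1$ and

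$$\Gamma\equiv\omega_0+\omega_1-A_2=TV-2PW-\beta TV+\nu g.$$

Under (A) we have $\beta\le T^2V$ and $\nu g\ge2PW(1-2\beta)$. Using $4PT\le1$ and Eq. (6),

$$\Gamma\ge TV(1-T^2V-4PTW)\ge TV^2P(1+T)\ge2T^2PV.$$

Under (B) we have $\nu g\ge\nu-2rT\ge2P$, so $\Gamma\ge2PV\ge2T^2PV$. In both cases, for $\omega>0$,

$$E(\omega)\ge(\omega-\omega_0)(\omega-\omega_1)+2T^2PV\omega.\tag{13}$$

We note that $\omega_1-\omega_0=W(2-PT)-T$ and distinguish three cases.

(i) *$W\ge T$.* Then $S_0\le T-3W+W/2<0$ and $S_1\le0$. Equations (10) and (12) give $\omega_*<\omega_0\le\omega_1$, so $E(\omega_*)>0$.

(ii) *$P\le1/4$.* Then $T\ge3/4$ and, by Eq. (6), $W\le1/7$. Thus $S_0\ge3/4-17/28>0$ and $S_1\ge T-3W>0$. This gives $\omega_*>\omega_0>\omega_1$, so $E(\omega_*)>0$.

(iii) *$W<T$ and $P>1/4$.* Then $|\omega_1-\omega_0|\le T$. If $P\le1/2$, the bound $V\ge2T/(1+T)$ gives $PV\ge3/14$ and $\omega_0\ge1$, while $\omega_1\ge1/2$. If $P>1/2$, the bound $V>P$ gives $PV>1/4$ and $\omega_0>3/4$, while $\omega_1>1$. Either way, $PV\ge3/14$ and $(\sqrt{\omega_0}+\sqrt{\omega_1})^2>5/2$. Equation (13) then yields

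$$\frac{E(\omega)}{\omega}\ge2T^2PV-(\sqrt{\omega_0}-\sqrt{\omega_1})^2\ge\Big(\frac37-\frac25\Big)T^2>0.$$

Each case contradicts Eq. (12), which proves the claim.

Now let $a\le1$ and $\mu\ge0$, and consider a two-cluster state that is not unstable. It must have $\nu<2PW$. Since $PT\le1/4$ and $WV\le1/4$,

$$r=a^2\nu TV<2a^2(PT)(WV)\le\min\{a^2/8,\ T/2\}.\tag{14}$$

It follows that $\rho^{-2}\ge1-2r\ge P$. Equation (8) then gives $M^2\ge PW>\nu/2$, so that

$$\mu<2aM^2\le2a(1-2/N)^2.\tag{15}$$

### D. Revival threshold

To see that Eq. (15) is sharp, fix any $a>0$, any $\mu$, and an imbalance $M=1-2n/N\in[0,1)$. Let $k\to\infty$.

With $T=1/(akV)$ and $\rho=1+\mu/k$, Eq. (7) is smooth in $(w,1/k)$, and it reduces to $w=M$ at $1/k=0$. By the implicit function theorem it has a solution $w\to M$. Along this solution $T,\beta,r\to0$, so $W(1+T)<P$ and $b_u<k$ for large $k$. Moreover,

$$(A_3,A_2,A_1,A_0)\to(1,\,4-\nu,\,2V,\,4V),\qquad E(A_1/A_3)\to2V(\nu-2M^2).$$

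The state is therefore stable at strong coupling whenever $\mu<2aM^2$. Taking $n=1$, and combining this with Result 1 and Sec. II C, we arrive at the threshold

$$\boxed{\ \mu_N=2a\left(1-\frac2N\right)^2\ }\tag{16}$$

**Result 2.** *Let $N\ge2$ and $\mu=\epsilon(Q-\alpha)$.*

- *If $a\le1$ and $\mu\ge\mu_N$, every fixed point is unstable, for all $k>0$.*
- *For any $a>0$, the same holds if $\mu\ge2a$.*
- *For any $a>0$ and fixed $\mu<\mu_N$, stable OD exists for all sufficiently large $k$.*

Thus $\mu_N$ is exact for $a\le1$, a range that contains all values of $a$ for which the origin can be stable. Since $\mu_N\to2a$, the size-independent condition is exact for every $a$.

For $N=2$ we have $\mu_N=0$, which recovers the condition of Ref. [5]. For $N\ge3$, the setting $\alpha=Q$ lies below the threshold. At strong coupling it leaves a stable OD state for every assignment of the oscillators to two nonempty branches of unequal size.

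These states have $c_u\ne c_v$, so the two clusters have different local frequencies. We interpret this as a self-generated version of the frequency mismatch that causes AD in nonidentical oscillators [13].

*An explicit coupling strength at $\alpha=Q$.* Let $a\le1$, $N\ge3$ and $n_v=\lfloor N/3\rfloor$, so that $1/3\le M\le3/5$. At $\rho=1$, Eq. (7) gives

$$W=\frac{4PM^2}{4P+(1-M^2)T^2}.\tag{17}$$

For $0<T\le1/7$ we get $0.11\le W\le0.36$, and $K=1/(TV)$ takes every value $K\ge11$. For these $K$, the conditions $b_u<k$ and $W(1+T)<P$ hold. Also $\beta\le V/49$, $A_3\ge47/49$ and $0<-S_0<8W$. Hence $A_1/A_3=\omega_0-\delta>0$, with $0<\delta<8WV/47$.

Using $A_2\ge4P$ and $A_2-2\omega_0\le4W$, we find

$$E(\omega_0)\le V\big\{(1+P)[T-W(1+P)]+2WT^2\big\}\le\frac{V(13-167W)}{49},$$

$$E(\omega_0-\delta)-E(\omega_0)=\delta(A_2-2\omega_0+\delta)\le W^2V\le0.36\,WV.$$

The sum of the two bounds is negative for $W\ge0.11$. Therefore, *for $a\le1$, $N\ge3$ and $\alpha=Q$, there are at least $2\binom{N}{\lfloor N/3\rfloor}$ stable OD states whenever $a\epsilon\alpha\ge11$.*

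*A condition independent of $\epsilon$ and $N$.* For $a\le1$, Result 1 and Eq. (14) show that *every fixed point is unstable, for all $\epsilon$ and $N$, if*

$$Q\ge\alpha\,(1+a^2/8).\tag{18}$$

The number $8$ cannot be replaced by $20$. To see this, take $T=1/4$, $W=1/2$ and $\nu=2/5$. Then $\rho=1+a^2/20$, $k=8/a>b_u$ and $\beta\le1/32$. Equations (9) and (10) give

$$A_3>0.89,\qquad A_2>2.63,\qquad 0<A_0\le1.375,\qquad 0.73<A_1/A_3<0.875.$$

The convex function $\omega^2-2.63\,\omega+1.375$ is negative at both ends of the last interval, so Eq. (11) holds. It continues to hold if $w$ is varied slightly at fixed $T$ and $\rho$. Since $M$ increases strictly with $w$, such a stable state exists for every sufficiently large $N$.

### E. Global revival with an amplitude-dependent feedback factor

Removing the death states is not yet enough. For $\mu>0$, choose $R$ such that $\mu R>1$ and $a(x^2-1)>x$ for all $x\ge R$. The vector field of Eq. (1) points into the region $\{x_i\ge R,\ |y_i|\le1\text{ for all }i\}$. There $\dot{\overline X}\ge\mu\overline X-1$, so an open set of trajectories escapes to infinity.

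For fixed $\alpha>Q$, the nontrivial homogeneous state has $b=1/|\mu|$ and $c=2a|\mu|-1$, and it is stable for large $\epsilon$ [5]. For $\alpha=Q$ we have just found stable OD. Consequently, *for $N\ge3$ no constant pair $(\alpha,Q)$ gives bounded, persistent motion from almost every initial condition at all coupling strengths.*

Result 1 suggests a remedy. Death states lie in $|x_i|<1$, so the feedback factor needs to be lowered only there. Let $\mu_*=2a$; for $a\le1$ we may instead take $\mu_*=\mu_N$. In Eq. (1) we replace $\alpha$ by $\alpha(x_i)$, where

$$\alpha(x)=Q-\frac\mu\epsilon\,\chi(x),\qquad\mu=\min\{\mu_*,\,\epsilon Q\}.\tag{19}$$

Here $\chi$ is any smooth even function, nonincreasing in $|x|$, with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $x^2\ge1+1/(a\mu)$. If $\mu=0$, we simply have $\alpha\equiv Q$. In all cases $0\le\alpha(x)\le Q$. The first equation of the network becomes

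$$\dot x_i=y_i+U_i,\qquad U_i=q(\overline X-x_i)+\psi(x_i),\qquad\psi(x)=\mu x\chi(x).$$

*Fixed points.* Suppose that the $x_i$ of largest modulus at a fixed point satisfies $x_i>1$. Then

$$-\frac{x_i}{a(x_i^2-1)}=y_i\ge-\psi(x_i).$$

This means $a\mu(x_i^2-1)\chi(x_i)\ge1$, which the choice of $\chi$ excludes. By symmetry, all fixed points lie in $|x_i|<1$. There the system coincides with Eq. (1) for $k=q-\mu$. If $k>0$, they are unstable by Result 2. If $k=0$, they are unstable because the Jacobian has trace $q+\sum_ib_i>0$.

*Boundedness.* We construct an invariant region, as is done for reaction-diffusion systems [14]. Put $m=a+1$, $C=m(2q+2)+2$ and $\kappa=2(C+m)$. Consider the polygon

$$H_R=\{\,|x|\le R,\quad|y-mx|\le CR,\quad|x+y/\kappa|\le R\,\}.$$

Take $R$ so large that $|\psi|\le R$, that $\psi(x)=0$ for $|x|\ge R/2$, and that $a(R^2/4-1)\ge\kappa+q$. Suppose that all oscillators lie in $H_R$. Then $|y|\le\kappa R/2$ and $|U|\le(2q+1)R$ for each of them. We check three sides; the opposite ones follow by symmetry.

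On $y-mx=CR$ we have $y\ge(C-m)R>0$, and

$$\frac{d}{dt}(y-mx)=(b-m)y-x-mU\le-y+R+m(2q+1)R\le-R.$$

On $x+y/\kappa=R$ we have $y\ge0$, $x\ge R/2$ and $U\le qy/\kappa$, so

$$\frac{d}{dt}(\kappa x+y)\le(\kappa+q+b)y-x<0.$$

On $x=R$ we have $y\le0$ and $U\le0$, so $\dot x\le0$.

The vector field thus never points out of the convex polytope $H_R^N$, which is forward invariant by Nagumo's theorem [15]. Every initial condition belongs to such a polytope, so every trajectory is bounded.

*Persistence of motion.* We use the standard center-stable manifold argument [16]. Each unstable fixed point has a neighborhood in which the points whose forward orbits never leave lie on a manifold of positive codimension. Countably many such neighborhoods cover all fixed points. A convergent trajectory lies on one of these manifolds at some integer time. Preimages of null sets under the flow are null, so the convergent trajectories have measure zero.

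*Motion of each oscillator.* Let $q-\mu>a$, and suppose that one coordinate $x_i(t)$ tends to $x_*$. On the limit set of the trajectory, $y_i$ solves $\dot y_i=a(1-x_*^2)y_i-x_*$ and is bounded for all real times. This forces $y_i=x_*/[a(1-x_*^2)]$. The equation $\dot x_i=0$ then fixes $\overline X$ at a constant value.

On the limit set, every oscillator therefore obeys an equation of the form

$$\ddot x+[\,q-\psi'(x)-b(x)\,]\,\dot x+\Phi'(x)=0.$$

Since $\psi'\le\mu$ and $b\le a$, the friction is positive. Hence $\sum_j[\dot x_j^2/2+\Phi(x_j)]$ decreases strictly along all nonconstant orbits in the limit set. By Eq. (2), this set contains only finitely many fixed points.

A compact limit set is internally chain transitive. Such a set consists of fixed points if it carries a strict Lyapunov function that takes finitely many values on its fixed points [17]. Being connected, it is a single point. Thus, if one oscillator stops, the whole trajectory converges.

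**Result 3.** *With the feedback factor (19), for every $N\ge2$ and all $a,\epsilon,Q>0$, all trajectories are bounded and almost none converges. If $\epsilon Q>\mu+a$, then for almost every initial condition each oscillator satisfies*

$$\liminf_{t\to\infty}x_i(t)<\limsup_{t\to\infty}x_i(t).$$

The choice $\mu_*=\mu_N$ is the smallest possible. Below it, the stable states of Sec. II D lie in $|x_i|<1$ and are present in the modified network as well.

## III. PREDICTIONS FOR AN ELECTRONIC EXPERIMENT

We have performed no experiment or simulation. The following predictions could be tested by adding units to the circuit of Ref. [5], for which $a=0.4$. The threshold (16) takes these values:

| $N$ | 2 | 3 | 4 | 10 | 100 | $\infty$ |
|---|---|---|---|---|---|---|
| $\mu_N$ | 0 | 0.089 | 0.200 | 0.512 | 0.768 | 0.800 |

As a test case, take $\alpha=Q=0.7$ and a $3{:}1$ split, for instance with $N=4$ or $N=100$. Equation (17) with $P=3/4$ gives $W=16/65$, so $\epsilon=6500/343\approx18.95$. The majority rests at $x=\sqrt{13/20}$ and the minority at $x=-\sqrt{45/52}$. Equation (9) gives

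$$A_3\approx0.985,\qquad A_1/A_3\approx1.309,\qquad A_0\approx2.002,\qquad E(A_1/A_3)\approx-0.233.$$

This OD state is stable at the very setting at which two oscillators cannot come to stable rest. It does not conflict with the VdP network simulations of Ref. [5], which used $\epsilon\le5$.

By Eq. (18), lowering $\alpha$ from $0.7$ to $0.686$ destabilizes every fixed point, for any $N$ and $\epsilon$. Alternatively, Eq. (19) with $\mu=0.8$ restores the constant value $\alpha=Q$ between $|x|=1$ and $|x|\approx2.03$. For $\epsilon Q>1.2$ it keeps every unit in bounded motion from almost every initial condition.

## IV. CONCLUSION

We have determined the stability of all fixed points of mean-field coupled VdP oscillators for arbitrary network size. Two oscillators do not predict the revival threshold of a network, because the death states that persist at $\alpha=Q$ have clusters of unequal size. For $a\le1$, the condition $\alpha=Q$ has to be replaced by $\epsilon(Q-\alpha)\ge2a(1-2/N)^2$. Lowering the feedback factor by this amount at small amplitudes only gives revival from almost every initial condition.

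Some questions remain open. For $a>1$ and fixed $N$, we have only placed the threshold between $\mu_N$ and $2a$. For $a\le1$, the best size-independent ratio $Q/\alpha$ is only located between $1+a^2/20$ and $1+a^2/8$. Result 3 does not say whether the revived motion is periodic or synchronized, and we have not treated the Stuart-Landau example of Ref. [5]. Our analysis suggests that other revival schemes derived from pairs of oscillators should also be tested against unequal clusters.
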